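\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Lc}{\mathcal L}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On a short proof of uniqueness for quadratic BSDEs with convex
generators and unbounded terminal conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Delbaen, Hu and Richou \cite{DHR11} showed that a convex quadratic BSDE has at
most one solution with certain prescribed exponential moments, by identifying
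this solution with the value of a control problem. We obtain the uniqueness
directly from It\^o's formula and the inequalities of H\"older and Doob. The
$\theta$-difference estimate is applied repeatedly, and each application
supplies the integrability needed for the next one. An exponential estimate of
the same kind gives the control representation, with no entropy bound.
\end{abstract}

\section{Introduction}

This note is about the scalar backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=\xi-\int_t^T g(s,Y_s,Z_s)\,ds+\int_t^T Z_s\cdot dW_s,
\qquad 0\leqslant t\leqslant T,
\end{equation}
in which $\xi$ may be unbounded and $g$ is Lipschitz in $y$, convex in $z$, and
at most $\alpha_t+\beta\abs{y}+\frac{\gamma}{2}\abs{z}^2$. The theory for
bounded data is due to Kobylanski \cite{Kob}. For unbounded data, Briand and Hu
constructed solutions in \cite{BH06} and proved in \cite{BH08} that only one
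solution can have exponential moments of all orders. Delbaen, Hu and Richou
\cite[Theorem~3.3]{DHR11} reduced this requirement to
\begin{equation}\label{class}
\E\Big[e^{pA^*}+e^{\eps (Y^+)^*}\Big]<+\infty
\quad\text{for some }p>\gamma,\ \eps>0,
\qquad\text{where } A_t:=Y_t^-+\int_0^t\alpha_s\,ds.
\end{equation}
Their theorem also says that $Y$ is the value of a stochastic control problem
and that an optimal control exists.

Our purpose is to give a simpler proof of all these assertions, under the same
hypotheses. The proof in \cite{DHR11} goes through duality. A subgradient of
$g$ is selected along the solution, the entropies of its stopped stochastic
exponentials are bounded, the de La Vall\'ee Poussin criterion provides a new
probability, and a verification argument concludes. The extensions to the
critical case \cite{DHR15}, to generators monotone in $y$ \cite{WLGF} and to
non-convex perturbations \cite{WZF} build on this scheme. The more elementary
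$\theta$-difference method of \cite{BH08}, whose counterpart for PDEs is in
\cite{DL}, has been used under the assumption that all exponential moments are
finite; see also \cite{FHT}.

It turns out that the $\theta$-difference method does reach \eqref{class}. To
see why, take $\alpha=0$ and $g$ independent of $y$, and let $Y,Y'$ be two
solutions. With $\lambda=\theta/(1-\theta)$, the $\theta$-difference of $-Y$
and $-Y'$ is $-Y+\lambda(Y'-Y)$, and by convexity
\[
X^\lambda:=\exp\big(\gamma(-Y+\lambda(Y'-Y))\big)
\]
is a local submartingale. If it is a true submartingale, then
$X^\lambda_t\leqslant\E[e^{-\gamma\xi}\mid\F_t]$, and this bound for large
$\lambda$ forces $Y'\leqslant Y$. For large $\lambda$, condition \eqref{class}
does not dominate $X^\lambda$ directly. But the bound does not depend on
$\lambda$. Once it is known for $\lambda$, it dominates $X^{\lambda+\delta}$,
with a step $\delta>0$ that does not depend on $\lambda$ either. Induction then
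reaches arbitrarily large $\lambda$. We have not found this induction in the
literature.

Section~2 carries out this argument, which needs neither a Legendre--Fenchel
transform nor a change of probability. Section~3 treats the control problem.
The problem itself, the subdivision of $[0,T]$, the optimal control and the
verification inequality come from \cite{DHR11}. What changes is the main step:
the martingale property and the integrability under the new probability are
both read off from one inequality, \eqref{key}, and no entropy is estimated.
The exponential transform used in both sections is classical
\cite{Kob,BH08,BEK}.

We end with the notation. The horizon $T>0$ is fixed, $W$ is a $d$-dimensional
Brownian motion, and $(\F_t)$ is its augmented filtration. The function $g$ is
measurable for the product of the predictable and Borel $\sigma$-fields, and
$\xi$ is $\F_T$-measurable. A solution of \eqref{bsde} is a predictable pair
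$(Y,Z)$, with values in $\R\times\R^d$, for which almost surely $Y$ is
continuous, $\int_0^T(\abs{Z_t}^2+\abs{g(t,Y_t,Z_t)})\,dt$ is finite and
\eqref{bsde} holds. We write $X^*$ for the supremum of $\abs{X}$ over the
interval on which $X$ is defined. For $c\geqslant0$, $\Lc_c$ is the set of
random variables $H$ such that $\E[e^{rH}]<+\infty$ for some $r>c$. By
H\"older's inequality, $\Lc_0$ is a convex cone, and
\begin{equation}\label{holder}
H\in\Lc_\gamma,\ S\in\Lc_0\quad\Longrightarrow\quad
\E\big[e^{\gamma(H+\delta S)}\big]<+\infty\ \text{ for some }\delta>0.
\end{equation}
The drift of an It\^o process $dX_t=x_t\,dt+\zeta_t\cdot dW_t$ is $x$. We shall
use the following standard consequence of localization.
\begin{itemize}
\item[(S)] If $x\geqslant0$ and $X$ is of class (D), for instance if $X^*$ is
integrable, then $X$ is a submartingale and $\E\int x_t\,dt<+\infty$.
\end{itemize}

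\section{A direct uniqueness result}

Our hypothesis on $g$ is Assumption (A.2) of \cite{DHR11}.

\paragraph{Assumption (A).}
For some constants $K,\beta\geqslant0$, $\gamma>0$ and some progressively
measurable process $\alpha\geqslant0$, the following hold almost surely for all
$t,y,y',z$:
\begin{itemize}
\item $\abs{g(t,y,z)-g(t,y',z)}\leqslant K\abs{y-y'}$;
\item $g(t,y,z)\leqslant\alpha_t+\beta\abs{y}+\frac{\gamma}{2}\abs{z}^2$;
\item $g(t,y,\cdot)$ is convex.
\end{itemize}

Let $(Y,Z)$ be a solution satisfying \eqref{class}. Take any integer
$N\geqslant1$ with
\begin{equation}\label{N}
\frac1r:=\frac1p+\frac{\beta T}{N}\Big(\frac1p+\frac1\eps\Big)<\frac1\gamma,
\end{equation}
which is condition (3.1) of \cite{DHR11}, and put $t_i:=iT/N$. On an interval
$[a,b]=[t_i,t_{i+1}]$, define
\begin{equation}\label{defV}
V_t:=-Y_t+\int_a^t(\alpha_s+\beta\abs{Y_s})\,ds,\qquad
G_t(z):=g(t,Y_t,z)-\alpha_t-\beta\abs{Y_t}.
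\end{equation}
The function $G_t$ is convex, and
\begin{equation}\label{V}
dV_t=-G_t(Z_t)\,dt+Z_t\cdot dW_t,\qquad
G_t(z)\leqslant\frac\gamma2\abs{z}^2,\qquad
\sup_{[a,b]}V\in\Lc_\gamma .
\end{equation}
For the last property, note that
$V\leqslant A^*+\frac{\beta T}{N}(A^*+(Y^+)^*)$. By \eqref{N}, $r$ times this
bound is a convex combination of $pA^*$ and $\eps(Y^+)^*$. Hence
$e^{r\sup V}\leqslant e^{pA^*}+e^{\eps(Y^+)^*}$.

\begin{thm}\label{uniq}
Assume (A), and let $(Y,Z)$ be a solution of \eqref{bsde} satisfying
\eqref{class}. Let $(Y',Z')$ solve the same equation with a terminal condition
$\xi'\leqslant\xi$, and suppose that $\sup_{[0,T]}Y'\in\Lc_0$. Then
$Y'\leqslant Y$. In particular, \eqref{bsde} has at most one solution
satisfying \eqref{class}.
\end{thm}

\begin{proof}
By backward induction on $i$, it suffices to prove $Y'\leqslant Y$ on
$[a,b]=[t_i,t_{i+1}]$ when $Y'_b\leqslant Y_b$. On this interval set
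\[
\Gamma_t:=\exp\Big(K\int_a^t\sgn(Y'_s-Y_s)\,ds\Big),\qquad
D:=\Gamma\,(Y'-Y),\qquad X^\lambda:=e^{\gamma(V+\lambda D)}
\quad(\lambda\geqslant0).
\]
Then $D_b\leqslant0$, and
$(D^+)^*\leqslant e^{KT}\big((Y'^+)^*+A^*\big)$ belongs to $\Lc_0$.

We first check that $X^\lambda$ has nonnegative drift. The drift of $D$ is
\[
\Gamma_t\big(g(t,Y'_t,Z'_t)+K\abs{Y'_t-Y_t}-g(t,Y_t,Z_t)\big)
\geqslant\Gamma_t\big(G_t(Z'_t)-G_t(Z_t)\big).
\]
Put $\mu:=\lambda\Gamma\geqslant0$ and $\zeta:=(1+\mu)Z-\mu Z'$. The local
martingale part of $V+\lambda D$ is $\int\zeta\cdot dW$. Since
$Z=(\zeta+\mu Z')/(1+\mu)$ and $G_t$ is convex, its drift is at least
\[
\mu_tG_t(Z'_t)-(1+\mu_t)G_t(Z_t)\geqslant-G_t(\zeta_t)
\geqslant-\frac\gamma2\abs{\zeta_t}^2 .
\]
The claim follows from It\^o's formula.

Now let $m_t:=\E[e^{\gamma V_b}\mid\F_t]$ for $t\in[a,b]$. Since
$X^\lambda_b\leqslant e^{\gamma V_b}$, (S) shows that
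\begin{equation}\label{step}
(X^\lambda)^*\in L^1\quad\Longrightarrow\quad
X^\lambda\leqslant m\ \text{ on }[a,b].
\end{equation}
By Doob's inequality $m^*\in L^{r/\gamma}$, that is,
$\frac1\gamma\log m^*$ belongs to $\Lc_\gamma$. By \eqref{holder} we can fix
$\delta>0$ such that $m^*e^{\gamma\delta(D^+)^*}$ is integrable. From
\eqref{V} and \eqref{step} we get $X^0\leqslant m$. If
$X^{n\delta}\leqslant m$, then
\[
X^{(n+1)\delta}=X^{n\delta}e^{\gamma\delta D}
\leqslant m^*e^{\gamma\delta(D^+)^*}\in L^1,
\]
and \eqref{step} gives $X^{(n+1)\delta}\leqslant m$. Therefore
$n\delta D\leqslant\frac1\gamma\log m-V$ for every $n$, and so $D\leqslant0$.

If both solutions satisfy \eqref{class} and $\xi'=\xi$, exchanging them gives
$Y=Y'$. The quadratic variation $\int_0^T\abs{Z_t-Z'_t}^2dt$ of $Y-Y'$ then
vanishes.
\end{proof}

\section{A representation result}

We recall the control problem of \cite{DHR11}. Let
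$f(t,y,q):=\sup_z\,(z\cdot q-g(t,y,z))\in\R\cup\{+\infty\}$. Assumption (A)
gives
\begin{equation}\label{f}
f(t,y,q)\leqslant f(t,y',q)+K\abs{y-y'},\qquad
f(t,y,q)+\alpha_t+\beta\abs{y}\geqslant\frac{\abs{q}^2}{2\gamma}.
\end{equation}
A \emph{control} on $[a,b]$ is a progressively measurable $\R^d$-valued process
$q$ with $\int_a^b\abs{q_t}^2dt<+\infty$ almost surely. To it we attach
\[
M_t:=\exp\Big(\int_a^tq_s\cdot dW_s-\frac12\int_a^t\abs{q_s}^2ds\Big),
\qquad dW^q_t:=dW_t-q_t\,dt,\qquad d\Q:=M_b\,d\mathbb P .
\]
In general $M$ is only a supermartingale. For an $\F_b$-measurable $\eta$, we
write $q\in\A_{a,b}(\eta)$ when $M$ is a martingale and
\[
\E^\Q\Big[\abs\eta+\int_a^b\abs{f(t,0,q_t)}\,dt\Big]<+\infty .
\]
In that case $W^q$ is a Brownian motion under $\Q$, by Girsanov's theorem. The
cost $Y^{\eta,q}$ is the unique solution of class (D) under $\Q$ of
\begin{equation}\label{cost}
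Y^{\eta,q}_t=\eta+\int_t^bf(s,Y^{\eta,q}_s,q_s)\,ds
+\int_t^bZ^{\eta,q}_s\cdot dW^q_s,\qquad a\leqslant t\leqslant b.
\end{equation}
It is well defined because the data are integrable and the generator is
Lipschitz in $y$ and free of $z$ \cite[Section~6]{BDHPS}. Finally, a control
$q$ on $[0,T]$ belongs to $\A$ if the following recursion can be completed.
Start from $Y^q_T:=\xi$. For $i=N-1,\dots,0$, put $\eta:=Y^q_{t_{i+1}}$,
require that the restriction of $q$ lie in $\A_{t_i,t_{i+1}}(\eta)$, and set
$Y^q:=Y^{\eta,q}$ on $[t_i,t_{i+1}]$.

\begin{thm}\label{rep}
Assume (A), let $(Y,Z)$ be a solution of \eqref{bsde} satisfying \eqref{class},
and let $N$ satisfy \eqref{N}. Then $Y\leqslant Y^q$ for every $q\in\A$, and
$Y=Y^{q^*}$ for some $q^*\in\A$. Thus $Y=\essinf_{q\in\A}Y^q$, and the infimum
is attained.
\end{thm}

Theorems~\ref{uniq} and~\ref{rep} together contain the whole of
\cite[Theorem~3.3]{DHR11}.

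For any control $q$ on $[a,b]$ and any $\F_b$-measurable $B$ with
$M_bB\in L^1$, put
\[
J^B_t:=M_t^{-1}\,\E[M_bB\mid\F_t].
\]
Writing $d\,\E[M_bB\mid\F_t]=\nu_t\cdot dW_t$ and applying It\^o's formula, we
find
\begin{equation}\label{J}
dJ^B_t=\big(\nu_t/M_t-J^B_tq_t\big)\cdot dW^q_t,\qquad J^B_b=B.
\end{equation}
This does not require $M$ to be a martingale. When it is one,
$J^B_t=\E^\Q[B\mid\F_t]$. The processes $J^B$ now take over the role of
$\lambda D$.

\begin{lem}\label{lem}
Let $q$ be a control on $[a,b]$. Suppose that there is an It\^o process $U$
with
\[
dU_t=u_t\,dt+\zeta_t\cdot dW^q_t,\qquad
u_t\geqslant\frac{\abs{q_t}^2}{2\gamma},\qquad
U_a\in L^1,\qquad\sup_{[a,b]}U\in\Lc_\gamma .
\]
Then $M$ is a martingale, and $\E^\Q[S]<+\infty$ for every nonnegative
$\F_b$-measurable $S\in\Lc_0$.
\end{lem}

\begin{proof}
Let $B$ be bounded and $\F_b$-measurable. Since $M$ is a supermartingale,
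$J^B$ is bounded. By \eqref{J}, $d(U+J^B)=u\,dt+\chi\cdot dW^q$ for some
$\chi$. The drift of $X:=e^{\gamma(U+J^B)}$ is therefore
\[
\gamma X\Big(u-\chi\cdot q+\frac\gamma2\abs{\chi}^2\Big)
\geqslant\frac12X\abs{q-\gamma\chi}^2\geqslant0 .
\]
As $X^*$ is integrable, (S) gives $\E[X_a]\leqslant\E[X_b]$, and by Jensen's
inequality
\begin{equation}\label{key}
\E[U_a]+\E[M_bB]\leqslant\frac1\gamma\log\E\big[e^{\gamma(U_b+B)}\big].
\end{equation}
For $B=-n$, this says that $n(1-\E[M_b])$ is bounded above in $n$. Hence
$\E[M_b]=1$ and $M$ is a martingale. (Testing against constants is the usual
way to normalize the dual measures of a convex risk measure; see
\cite[Chapter~4]{FS}.) For $B=\delta(S\wedge n)$, with $\delta$ given by
\eqref{holder}, the right side of \eqref{key} is bounded in $n$. Monotone
convergence gives $\E[M_bS]<+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rep}]
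Let $q^*_t$ be the subgradient of least norm of $g(t,Y_t,\cdot)$ at $Z_t$. This
process is predictable, being the limit of the gradients at $Z_t$ of the Moreau
envelopes of $g(t,Y_t,\cdot)$. By backward induction on $i$, it suffices to
prove two statements on $[a,b]=[t_i,t_{i+1}]$:
\begin{itemize}
\item[(i)] if $\eta\geqslant Y_b$ and $q\in\A_{a,b}(\eta)$, then
$Y\leqslant Y^{\eta,q}$;
\item[(ii)] $q^*\in\A_{a,b}(Y_b)$ and $Y=Y^{Y_b,q^*}$.
\end{itemize}
In both we apply Lemma~\ref{lem} with
$S:=\sup_{[a,b]}\abs{Y}+\int_a^b\alpha_t\,dt$, which lies in $\Lc_0$ by
\eqref{class}.

\smallskip
(i) Put $\phi_t:=\abs{f(t,0,q_t)}$ and
\[
U_t:=\int_a^t(\alpha_s+\phi_s)\,ds
-\E^\Q\Big[\int_a^b\phi_s\,ds\ \Big|\ \F_t\Big].
\]
Then $U\leqslant A^*$ and $U_a\in L^1$. By \eqref{f} and \eqref{J} the lemma
applies, so $\E^\Q[S]<+\infty$. Hence $\Delta:=Y-Y^{\eta,q}$ is of class (D)
under $\Q$. By the definition of $f$, its drift under $\Q$ is
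\[
g(t,Y_t,Z_t)-Z_t\cdot q_t+f(t,Y^{\eta,q}_t,q_t)
\geqslant g(t,Y_t,Z_t)-g(t,Y^{\eta,q}_t,Z_t)\geqslant-K\abs{\Delta_t}.
\]
By (S), $\Delta_t\exp(K\int_a^t\sgn\Delta_s\,ds)$ is a $\Q$-submartingale. Its
terminal value is nonpositive, so $\Delta\leqslant0$.

\smallskip
(ii) Take $q=q^*$, so that $f(t,Y_t,q_t)=Z_t\cdot q_t-g(t,Y_t,Z_t)$. By
\eqref{f},
\[
v_t:=Z_t\cdot q_t-G_t(Z_t)=f(t,Y_t,q_t)+\alpha_t+\beta\abs{Y_t}
\geqslant\frac{\abs{q_t}^2}{2\gamma}.
\]
This inequality can be written
$\abs{q_t-\gamma Z_t}^2\leqslant\gamma^2\abs{Z_t}^2-2\gamma G_t(Z_t)$, which
shows that $q$ is a control. By \eqref{V},
$dV_t=v_t\,dt+Z_t\cdot dW^q_t$ and the lemma applies with $U=V$. So $M$ is a
martingale and $\E^\Q[S]<+\infty$. Since $V^*\leqslant(1+\beta T)S$, (S) under
$\Q$ gives $\E^\Q\int_a^bv_t\,dt<+\infty$. Now
\[
\abs{Y_b}\leqslant S,\qquad
\abs{f(t,0,q_t)}\leqslant v_t+\alpha_t+(\beta+K)\abs{Y_t},
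\]
and therefore $q\in\A_{a,b}(Y_b)$. Finally, $Y$ is of class (D) under $\Q$ and
$dY_t=-f(t,Y_t,q_t)\,dt-Z_t\cdot dW^q_t$. This is \eqref{cost} with
$\eta=Y_b$, so $Y=Y^{Y_b,q^*}$.
\end{proof}

\begin{rem}
Since $\abs{q^*}^2\leqslant2\gamma v$, we also have
$\E^\Q\int_a^b\abs{q^*_t}^2dt<+\infty$. Theorem~\ref{rep} thus remains true
when this condition is added to the definition of $\A_{a,b}(\eta)$, as in
\cite[Remark~3.5]{DHR11}.
\end{rem}

\begin{rem}
The subdivision can be removed from the statement:
\[
Y=\essinf_{q\in\A_{0,T}(\xi)}Y^{\xi,q},\qquad\text{with the infimum attained
at }q^*.
\]
This was noted in \cite[Remark~3.6]{DHR11} when $g(t,y,z)\leqslant g(t,0,z)$;
see also \cite{WLGF} when $Y^+$ has all exponential moments. In (i) and (ii),
the length of $[a,b]$ matters only for applying the lemma to $q^*$. So take
$a=0$ in the definitions of $M$ and $V$, and suppose that the conclusion of the
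lemma holds for $q^*$ on $[0,t_i]$, which is trivial for $i=0$. Let
$B:=\beta\int_0^{t_i}\abs{Y_s}\,ds$, define $J^B$ on $[0,t_i]$, and extend it
by the value $B$ after $t_i$. Then
$J^B_t\geqslant\beta\int_0^{t\wedge t_i}\abs{Y_s}\,ds$, so on $[0,t_{i+1}]$
\[
U:=V-J^B\leqslant A^*+\frac{\beta T}{N}\big(A^*+(Y^+)^*\big)\in\Lc_\gamma .
\]
By \eqref{J}, the lemma applies to $U$ on $[0,t_{i+1}]$. After $N$ steps its
conclusion holds on $[0,T]$.
\end{rem}

\end{document}
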